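\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{Polynomial $\chi$-bounds for graphs without\\ anticomplete imperfect subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two induced subgraphs are {\em anticomplete} if they are disjoint and no edge joins them. We prove that a graph with clique number $\omega$ and with no $k$ pairwise anticomplete imperfect induced subgraphs has chromatic number at most $\omega^{O(k^2)}$. That some bound exists follows from Scott and Seymour's proof of Gy\'arf\'as' complementation conjecture, but polynomial bounds were known only for smaller classes. The main tool is a rounding theorem for arbitrary graphs: if every induced subgraph can be dominated by a bounded number of its vertices, apart from an $s$-colourable set, then the chromatic number is at most $s$ times a polynomial in the fractional chromatic number.
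\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and clique number of $G$. A graph is {\em perfect} if these two numbers agree on each of its induced subgraphs, and {\em imperfect} otherwise. A {\em hole} is an induced cycle with at least four vertices, and an {\em antihole} is an induced subgraph whose complement is a hole of the complement graph. By the strong perfect graph theorem~\cite{SPGT}, a graph is imperfect if and only if it has an odd hole or an odd antihole. Two sets of vertices, or the subgraphs they induce, are {\em anticomplete} if they are disjoint and no edge joins them.

Suppose that $G$ does not have $k$ pairwise anticomplete imperfect induced subgraphs. How large can $\chi(G)$ be in terms of $\omega(G)$? Scott and Seymour~\cite{comp} proved that it is bounded, and indeed that it is enough to exclude $k$ pairwise anticomplete odd holes. Their proof is by induction on the clique number and loses a factor at every step, so it does not give a polynomial.

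Polynomial bounds are known if more is excluded. Wagon~\cite{wagon} found one for graphs with no $k$ pairwise anticomplete edges, and Dvo\v r\'ak and Pek\'arek~\cite{iocp} for graphs with no $k$ pairwise anticomplete odd cycles. The closest earlier result is due to Chudnovsky, Scott, Seymour and Spirkl~\cite{holes}, who excluded $k$ pairwise anticomplete holes, each of odd length or of length four. All these hypotheses dispose of a long odd antihole by means of some small subgraph that it contains. We will show that this is not necessary.

\begin{thm}\label{main}
There is a constant $d$ such that for every integer $k\ge 1$, if a graph $G$ does not have $k$ pairwise anticomplete imperfect induced subgraphs, then $\chi(G)\le \omega(G)^{dk^2}$.
\end{thm}

Apart from the degree of the polynomial, this contains the three results just mentioned. As far as we know it is new for every $k\ge 2$. The degree has to grow with $k$: the hypothesis holds for every graph with no stable set of size $2k$, and by Spencer's lower bound for Ramsey numbers~\cite{spencer}, there are such graphs with $\omega(G)$ arbitrarily large and $\chi(G)\ge \omega(G)^k$. We have not closed the gap between $k$ and $k^2$. Nor do we obtain a polynomial bound when only odd holes are excluded; see~\cite{CHWX} for recent progress on that problem.

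For an example of a class covered by \ref{main}, suppose that every induced subgraph $H$ of the complement of $G$ satisfies $\chi(H)\le\omega(H)+c$. Then $G$ does not have $c+1$ pairwise anticomplete odd holes or odd antiholes, and so \ref{main} applies with $k=c+1$. These are the graphs in Gy\'arf\'as' complementation conjecture~\cite{gyarfas}, which was the subject of~\cite{comp}.

The proof also gives the following, which is related to the question of El-Zahar and Erd\H os~\cite{EE} about anticomplete subgraphs of large chromatic number.

\begin{thm}\label{isolate}
There is a constant $d$ such that for every integer $t\ge 1$, every graph $G$ with $\chi(G)>(t\,\omega(G))^d$ has two anticomplete induced subgraphs, one imperfect and the other with chromatic number more than $t$.
\end{thm}

The {\em fractional chromatic number} $\chi^*(G)$ of a nonnull graph $G$ is the least $K$ such that some random stable set contains each vertex with probability at least $1/K$. Thus $\omega(G)\le\chi^*(G)\le\chi(G)$, and $\chi^*$ does not increase when we pass to an induced subgraph. We bound $\chi$ in terms of $\chi^*$ in Sections~2--4, and $\chi^*$ in terms of $\omega$ in Section~5. The first of these steps rests on a general theorem about domination, and we begin with that.

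\section{Rounding a fractional colouring}

For $X\subseteq V(G)$, let $G[X]$ be the subgraph induced on $X$, and let $\chi(X)=\chi(G[X])$ and $\chi^*(X)=\chi^*(G[X])$; both are zero if $X$ is empty. The set of neighbours of a vertex $v$ is $N(v)$. For $D\subseteq V(G)$, let $M(D)$ be the set of vertices outside $D$ that have no neighbour in $D$.

Let us call $X\subseteq V(G)$ {\em $(\ell,s)$-spacious} if $\chi(X\cap M(D))>s$ for every $D\subseteq X$ with $|D|\le\ell$. This depends only on $G[X]$, and taking $D=\emptyset$ shows that it implies $\chi(X)>s$. If $G$ has no such set, then induction on the clique number bounds $\chi(G)$, but for $\ell\ge2$ the bound is exponential. In terms of $\chi^*(G)$ we can do much better.

\begin{thm}\label{round}
Let $K\ge 2$ and $\ell,s\ge 1$ be integers, and let $G$ be a graph with $\chi^*(G)\le K$ and $\chi(G)>K^{6\ell+2}s$. Then $G$ has an $(\ell,s)$-spacious set.
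\end{thm}
\Proof
(Charging the steps of a greedy covering to nearly disjoint sets of tuples is an idea from the construction of weak $\varepsilon$-nets~\cite{ABFK}. For other uses of fractional colourings to group similar vertices, see~\cite{BCT}.)

Suppose that there is no such set. Let $I$ be a random stable set that contains each vertex with probability at least $1/K$. Say that vertices $u,v$ are {\em close} if $I$ contains both of them with probability at least $K^{-3}$. Every vertex is close to itself, and close vertices are nonadjacent.

Let $R_1=V(G)$. Given $R_i\ne\emptyset$, choose any $z_i\in R_i$, and let $X_i$ be the set of vertices in $R_i$ that are close to $z_i$. Since $X_i$ is not $(\ell,s)$-spacious, there exists $D_i\subseteq X_i$ with $|D_i|\le\ell$ and $\chi(X_i\cap M(D_i))\le s$. Let $F_i$ be the set of vertices in $X_i$ with no neighbour in $D_i$, and let $R_{i+1}=R_i\setminus F_i$. The vertices in $F_i\cap D_i$ are isolated in $G[F_i]$, and so $\chi(F_i)\le s$. Also $z_i\in F_i$. Hence the process stops, with a partition $F_1,\ldots,F_n$ of $V(G)$, and $\chi(G)\le ns$.

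Let $I_1,\ldots,I_{4\ell+1}$ be independent copies of $I$. For each $i$, list the members of $D_i$ as $d_{i,1},\ldots,d_{i,|D_i|}$, and put $d_{i,h}=z_i$ for $|D_i|<h\le\ell$. Let $E_i$ be the event that
\begin{itemize}
\item $z_i\in I_h$ for $1\le h\le 4\ell+1$; and
\item $d_{i,h}\in I_h$ for $1\le h\le\ell$.
\end{itemize}
Let $q=K^{-6\ell-1}$. Since each $d_{i,h}$ is close to $z_i$, we have $\Pr(E_i)\ge K^{-3\ell}K^{-(3\ell+1)}=q$.

\step{1}{$\Pr(E_i\cap E_j)\le q^2/2$ for $1\le i<j\le n$.}
We know that $z_j\in R_i\setminus F_i$. If $z_j\in X_i$, then $z_j$ is adjacent to $d_{i,h}$ for some $h$. The stable set $I_h$ cannot contain both these vertices, and so $E_i\cap E_j$ is empty. If $z_j\notin X_i$, then $z_i,z_j$ are not close, and so
$$\Pr(E_i\cap E_j)\le K^{-3(4\ell+1)}=q^2/K\le q^2/2.$$
This proves (1).

\bigskip

Let $m=2/q$, an integer. If $n\ge m$, then (1) gives
$$\Pr(E_1\cup\cdots\cup E_m)\ge mq-\binom m2\frac{q^2}{2}>1,$$
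which is impossible. So $n<2K^{6\ell+1}\le K^{6\ell+2}$, contrary to the hypothesis on $\chi(G)$. This proves \ref{round}.~\bbox

\section{Odd holes}

In the graphs that concern us, a sufficiently spacious set will have no odd hole. To show this we need to understand the neighbours of a shortest odd hole. We use the main lemma of Scott and Seymour~\cite{comp}:

\begin{thm}\label{five}
Let $C$ be a shortest odd hole of a graph $G$. There is a set of at most three vertices of $G$ such that every vertex with at least five neighbours in $V(C)$ belongs to this set or has a neighbour in it.
\end{thm}

Scott and Seymour used this to bound the chromatic number of the neighbourhood of $C$ in terms of that of the neighbourhoods of single vertices. We need a structural form of their bound, and so we give a proof.

\begin{thm}\label{hole}
Let $C$ be a shortest odd hole of a graph $G$. There exist $D\subseteq V(G)$ with $|D|\le 19$, and sets $Y_0,Y_1,\ldots,Y_{18}$ with union $M(D)$, such that
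\begin{itemize}
\item $Y_0$ is anticomplete to $V(C)$; and
\item for $1\le i\le 18$, the vertex set of each component of $G[Y_i]$ is included in $N(c)$ for some $c\in V(C)$.
\end{itemize}
\end{thm}
\Proof
Let $C$ have vertices $c_1,\ldots,c_n$ in order, and orient it accordingly. Let $v\notin V(C)$ have at least one and at most four neighbours in $V(C)$. We call $v$ {\em narrow} if these neighbours all lie in a subpath of $C$ of length at most three, and {\em wide} otherwise. The neighbours of a wide vertex $v$ divide $C$ into at most four edge-disjoint paths, which we call {\em $v$-sectors}. Each has length at most $n-4$, since $v$ is wide.

\step{1}{If $v$ is wide, then exactly one $v$-sector has length one, and the others have even length.}
A $v$-sector of length at least two forms, with $v$, a hole shorter than $C$, and so has even length. Since $n$ is odd, an odd number of $v$-sectors have length one. If there were three, the remaining sector would have length $n-3$, which is too long. This proves (1).

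\step{2}{If $u,v$ are distinct nonadjacent wide vertices, then some neighbour of $u$ in $V(C)$ is equal or adjacent to some neighbour of $v$ in $V(C)$.}
Suppose not. Let $S$ be a $u$-sector containing a neighbour of $v$. The first and last neighbours of $v$ in $S$ divide it into three paths $L,Q,R$ in order, where $L,R$ have length at least two and $Q$ may have length zero. We write $|L|$ for the length of $L$, and so on. By (1), $|S|$ is even, and $|Q|$ is odd if and only if $S$ includes the $v$-sector of length one. Choose $S$ so that it does. Then $|L|+|R|$ is odd.

If $S$ contains all the neighbours of $v$ in $V(C)$, then $|Q|\ge4$. In this case $L,R$ and the vertices $u,v$ induce an odd hole of length $|L|+|R|+4\le |S|<n$, a contradiction.

So some other $u$-sector $S'$ contains a neighbour of $v$. Divide it into $L',Q',R'$ in the same way; then $|L'|+|R'|$ is even. The two paths of $C$ between $L$ and $L'$ include $R$ and $R'$ respectively, and so $L,L'$ are anticomplete. Hence $L,L'$ and $u,v$ induce a hole of length $|L|+|L'|+4$. Similarly $R,R'$ and $u,v$ induce a hole of length $|R|+|R'|+4$. One of these holes is odd. Both are shorter than $C$, because $n\ge |L|+|R|+|L'|+|R'|+1$ and each of these four paths has length at least two. This contradiction proves (2).

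\bigskip

Let $D$ consist of the set given by \ref{five} and the vertices $c_1,c_2,c_3$. In addition, if there is a wide vertex, choose one, say $u$, and add to $D$ the vertex $u$, its neighbours in $V(C)$, and their neighbours in $V(C)$. Then $|D|\le 3+3+1+12=19$. By \ref{five} and (2), every vertex in $M(D)\setminus V(C)$ either is narrow or has no neighbour in $V(C)$. Let $Y_0$ be the set of those of the second kind.

For each narrow $v\in M(D)$, let $f(v)$ and $f(v)+g(v)$ be the least and greatest $i$ such that $v$ is adjacent to $c_i$. Since $v$ is nonadjacent to $c_1,c_2,c_3$, we have $f(v)\ge4$ and $0\le g(v)\le3$.

\step{3}{If $u,v\in M(D)$ are narrow, with $g(u)=g(v)$ and $f(v)\ge f(u)+4$, then $u,v$ are nonadjacent.}
Suppose that they are adjacent, and let $g=g(u)$ and $h=f(v)-f(u)$. The path of $C$ from $c_{f(u)+g}$ forward to $c_{f(v)}$ forms, with $u,v$, a hole of length $h-g+3$. The path of $C$ from $c_{f(v)+g}$ forward to $c_{f(u)}$ forms, with $u,v$, a hole of length $n-h-g+3$. Both are shorter than $C$, since $4\le h\le n-4$, and the sum of their lengths is odd, a contradiction. This proves (3).

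\big\noindent\relax

Partition the narrow vertices $v\in M(D)$ into $Y_1,\ldots,Y_{16}$ according to $g(v)$ and the residue of $f(v)$ modulo four. By (3), $f$ is constant on each component of $G[Y_i]$, and so these sets satisfy the second bullet. Finally, $M(D)\cap V(C)$ does not contain $c_1$, and so it is the union of two stable sets $Y_{17},Y_{18}$, which also satisfy the second bullet. This proves \ref{hole}.~\bbox

\section{Odd antiholes}

Let us call $X\subseteq V(G)$ {\em tame} (in $G$) if either $G[X]$ is perfect, or $X$ is anticomplete to the vertex set of an imperfect induced subgraph of $G$. Of any two anticomplete sets, at least one is tame. We will bound $\chi(G)$ in terms of the chromatic numbers of the tame sets, and then use induction on $k$, just as nondominating holes are used in~\cite{holes}.

If $H$ is an odd antihole, then $M(V(H))$ is tame. But $H$ might have $2\omega(G)+1$ vertices, which is far too many for \ref{round}. The point of the next proof is that inside a suitable set, two vertices can do the work of $H$.

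\begin{thm}\label{integral}
Let $K\ge2$ and $t\ge1$ be integers, and let $G$ be a graph with $\chi^*(G)\le K$, such that $\chi(X)\le t$ for every tame set $X$. Then $\chi(G)\le K^{259}t$.
\end{thm}
\Proof
Suppose not. Since $6\cdot37+2+35=259$, \ref{round} provides a $(37,K^{35}t)$-spacious set $P_1$.

\step{1}{$G[P_1]$ has no odd hole.}
Suppose it has, and let $D,Y_0,\ldots,Y_{18}$ be given by \ref{hole}, applied to $G[P_1]$. Then $Y_0$ is tame. For $1\le i\le18$, at most one component of $G[Y_i]$ has a vertex set that is not tame; if there is one, choose a vertex of $P_1$ adjacent to all its vertices. Let $D'$ consist of $D$ and the chosen vertices. Then $|D'|\le37$ and $\chi(P_1\cap M(D'))\le19t\le K^{35}t$, a contradiction. This proves (1).

\step{2}{Let $X\subseteq P_1$. If $\chi(X)>t$, then $G[X]$ has an odd antihole with at most $3K$ vertices. If $r\ge t$ and $\chi(X)>K^3r$, then $\chi(X\cap N(v))>r$ for some $v\in X$.}
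If $\chi(X)>t$, then $G[X]$ is imperfect, and so has an odd antihole $H$, by (1) and the strong perfect graph theorem. It has at most $2\omega(G)+1\le3K$ vertices. Now $X$ is the union of the tame set $X\cap M(V(H))$ and the sets $X\cap N(v)$ for $v\in V(H)$. If all the latter have chromatic number at most $r$, then $\chi(X)\le t+3Kr\le K^3r$. This proves (2).

\bigskip

We now apply (2) and \ref{round} (with $\ell=2$) alternately, to obtain:
\begin{itemize}
\item a vertex $x\in P_1$ with $\chi(P_1\cap N(x))>K^{32}t$;
\item a $(2,K^{18}t)$-spacious set $P_2\subseteq P_1\cap N(x)$;
\item a vertex $b\in P_2$ with $\chi(P_2\cap N(b))>K^{15}t$; and
\item a $(2,2t)$-spacious set $P_3\subseteq P_2\cap N(b)$.
\end{itemize}
Let $Y=P_2\cap M(\{b\})$.

\step{3}{For each $c\in P_3$ there is a tame set $Z_c$ with the following property: every vertex in $(P_3\cap M(\{c\}))\setminus Z_c$ is adjacent to every vertex in $(Y\cap N(c))\setminus Z_c$.}
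Since $P_1$ is $(37,K^{35}t)$-spacious, the subgraph induced on $P_1\cap M(\{x,b,c\})$ has a component with chromatic number more than $t$. Let $B$ be its vertex set; then $B$ is not tame, and it is disjoint from $P_2$. Let $Z_c$ be the set of vertices in $P_2$ with no neighbour in $B$. It is anticomplete to $B$, and therefore tame.

Suppose that $a\in(P_3\cap M(\{c\}))\setminus Z_c$ and $y\in(Y\cap N(c))\setminus Z_c$ are nonadjacent. Then $a\hbox{-}x\hbox{-}y$ and $a\hbox{-}b\hbox{-}c\hbox{-}y$ are induced paths. Since $a,y$ both have neighbours in $B$, there is also an induced path between them with interior in $B$. This third path forms a hole of $G[P_1]$ with each of the first two, and one of these holes is odd, contrary to (1). (This is essentially the ``jewel'' of~\cite{berge}.) This proves (3).

\bigskip

By (2), $G[P_3]$ has an odd antihole $H$, with vertices $h_1,\ldots,h_m$ say, where $m\le3K$. Let $a_1=h_1$, and for $i=2,\ldots,m$ in turn, choose
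$$a_i\in\bigl(P_3\cap M(\{a_{i-1},h_i\})\bigr)\setminus\bigl(Z_{a_{i-1}}\cup Z_{h_i}\bigr).$$
This is possible because $P_3$ is $(2,2t)$-spacious. Let $Z$ be the union of the sets $Z_{a_{i-1}}\cup Z_{h_i}$ for $2\le i\le m$.

Let $y\in Y\setminus Z$ be adjacent to some $h_i$. Then $y$ is adjacent to $a_i$; this is trivial if $i=1$, and follows from (3) with $c=h_i$ otherwise. Applying (3) with $c=a_i,\ldots,a_{m-1}$ in turn, we deduce that $y$ is adjacent to $a_m$. Consequently $P_2\cap M(\{b,a_m\})\subseteq Z\cup M(V(H))$, and so
$$\chi(P_2\cap M(\{b,a_m\}))\le(2m-1)t\le6Kt\le K^{18}t.$$
But $P_2$ is $(2,K^{18}t)$-spacious, a contradiction. This proves \ref{integral}.~\bbox

\section{The fractional chromatic number}

It remains to bound $\chi^*(G)$. For this we use a case of the Erd\H os--Hajnal conjecture; a different case was used for a similar purpose by Nguyen~\cite{nguyen}. Let $C_5+K_1$ be the disjoint union of a five-vertex cycle and a single vertex. Chudnovsky, Scott, Seymour and Spirkl~\cite{fivehole} proved the conjecture for $C_5$. By the substitution theorem of Alon, Pach and Solymosi~\cite{APS}, it therefore holds for $C_5+K_1$:

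\begin{thm}\label{EH}
There exists $\varepsilon>0$ such that every $m$-vertex graph with no induced subgraph isomorphic to $C_5+K_1$ has a clique or stable set of size at least $m^\varepsilon$.
\end{thm}

From this and \ref{hole} we obtain:

\begin{thm}\label{fractional}
There is an integer $a\ge1$ with the following property. Let $w\ge2$ be an integer, and let $G$ be a nonnull graph with $\omega(G)\le w$, such that $\chi^*(X)\le t$ for every tame set $X$. Then $\chi^*(G)\le w^at$.
\end{thm}
\Proof
(The combination of sampling with the Kleitman--Winston algorithm~\cite{KW} that we use here is due to Buci\'c, Fox and Pham~\cite{BFP}.) Let $\varepsilon$ be as in \ref{EH}, choose an integer $b\ge4$ with $2^{b\varepsilon-2}>702b$, and let $a=7b$. Define
$$m=w^b,\qquad \gamma=m^{-7}=w^{-a},\qquad f=\lceil50w\ln(1/\gamma)\rceil.$$
Then $m\ge16$, and $w\le2f\le702bw^2<m^\varepsilon$.

Let $\mu$ be a probability distribution on $V(G)$. By linear programming duality, it suffices to find a stable set $I$ with $\mu(I)\ge\gamma/t$. Every tame set $X$ includes a stable set of measure at least $\mu(X)/t$. So we may suppose, for a contradiction, that every tame set has measure less than $\gamma$. In particular, every vertex has measure less than $\gamma$.

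\step{1}{If $U\subseteq V(G)$ and $\mu(U)\ge200\gamma$, there exists $v\in U$ with $\mu(U\cap N(v))\ge\mu(U)/(50w)$.}
Suppose not, and let $u=\mu(U)$. Since $U$ is not tame, $G[U]$ has an odd hole or odd antihole. If it has an odd antihole $H$, then the tame set $U\cap M(V(H))$ has measure at least $u-(2w+1)u/(50w)\ge u/2$, which is impossible. So it has an odd hole. Let $D,Y_0,\ldots,Y_{18}$ be given by \ref{hole}, applied to $G[U]$. Then
$$\mu(U\cap M(D))\ge u-19\gamma-19u/100\ge u/2,$$
and so $\mu(Y_i)\ge u/38$ for some $i$. Since $Y_0$ is tame, $i\ne0$, and therefore each component of $G[Y_i]$ has measure at most $u/100$. Since $Y_i$ is not tame, one of these components is imperfect. The remainder of $Y_i$ is then tame, and has measure at least $u/38-u/100>\gamma$, a contradiction. This proves (1).

\bigskip

For each $U$ with $\mu(U)\ge200\gamma$, fix a vertex $v_U$ as in (1). Given a stable set $I$, start with $U=V(G)$, and repeat the following for as long as $\mu(U)\ge200\gamma$:
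\begin{itemize}
\item if $v_U\in I$, record $v_U$, and delete it and its neighbours from $U$;
\item if $v_U\notin I$, just delete it from $U$.
\end{itemize}
Let $F(I)$ be the set of recorded vertices, and let $U(I)$ be the final set $U$. Thus $\mu(U(I))<200\gamma$, and $I\subseteq F(I)\cup U(I)$.

\step{2}{Every stable set $I$ of size $2f$ has a subset $J$ of size $f$ such that $I\setminus J\subseteq U(J)$.}
Recording a vertex multiplies $\mu(U)$ by at most $1-1/(50w)$. Since $(1-1/(50w))^f\le\gamma$, it follows that $|F(I)|\le f$. Choose $J$ of size $f$ with $F(I)\subseteq J\subseteq I$. The procedure takes the same steps for $J$ as for $I$, and so $U(J)=U(I)$. This proves (2).

\bigskip

Choose $x_1,\ldots,x_m$ independently according to $\mu$. The probability that two of them are equal is at most $m^2\gamma$. For every hole $C$ of length five, the set $M(V(C))$ is tame; so the probability that six of the chosen vertices induce $C_5+K_1$ is at most $m^6\gamma$. Next, let $A,B$ be disjoint $f$-element subsets of $\{1,\ldots,m\}$, and let $J=\{x_i:i\in A\}$. The probability that $J$ is stable and $x_i\in U(J)$ for all $i\in B$ is at most $(200\gamma)^f$. By (2), the probability that the chosen vertices include a stable set of size $2f$ is therefore at most $(200m^2\gamma)^f$.

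The sum of these three probabilities is at most $m^{-5}+m^{-1}+200m^{-5}<1$. Hence $G$ has an induced subgraph with $m$ vertices that has no induced $C_5+K_1$ and no stable set of size $2f$. Its cliques have size at most $w$, and since $w\le2f<m^\varepsilon$, this contradicts \ref{EH}. This proves \ref{fractional}.~\bbox

Now we can prove \ref{isolate}, in the following form.

\begin{thm}\label{isolate2}
Let $a$ be as in \ref{fractional}, let $t\ge1$ be an integer, and let $G$ be a graph in which every set anticomplete to an imperfect induced subgraph has chromatic number at most $t$. Then $\chi(G)\le(t\,\omega(G))^{259a+260}$.
\end{thm}
\Proof
Let $w=\omega(G)$; we may assume that $w\ge2$. Every tame set has chromatic number at most $\max(t,w)\le tw$. By \ref{fractional}, $\chi^*(G)\le(tw)^{a+1}$, and so $\chi(G)\le(tw)^{259(a+1)+1}$ by \ref{integral}. This proves \ref{isolate2}.~\bbox

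The same two results yield \ref{main}, with $d=259a$:

\begin{thm}\label{main2}
Let $a$ be as in \ref{fractional}, and let $k\ge1$ and $w\ge2$ be integers. If $G$ is a graph with $\omega(G)\le w$ that does not have $k$ pairwise anticomplete imperfect induced subgraphs, then $\chi^*(G)\le w^{ak}$ and $\chi(G)\le w^{259ak^2}$.
\end{thm}
\Proof
We use induction on $k$. If $k=1$ then $G$ is perfect and both bounds hold; so let $k\ge2$, and let $G$ be nonnull. If $X$ is tame, then $G[X]$ does not have $k-1$ pairwise anticomplete imperfect induced subgraphs, and so $\chi^*(X)\le w^{a(k-1)}$ and $\chi(X)\le w^{259a(k-1)^2}$. By \ref{fractional}, $\chi^*(G)\le w^{ak}$. By \ref{integral} with $K=w^{ak}$,
$$\chi(G)\le w^{259ak}\,w^{259a(k-1)^2}\le w^{259ak^2}.$$
This proves \ref{main2}.~\bbox

\begin{thebibliography}{99}

\bibitem{ABFK} N. Alon, I. B\'ar\'any, Z. F\"uredi and D. J. Kleitman, ``Point selections and weak $\varepsilon$-nets for convex hulls'', {\em Combin. Probab. Comput.} {\bf 1} (1992), 189--200.

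\bibitem{APS} N. Alon, J. Pach and J. Solymosi, ``Ramsey-type theorems with forbidden subgraphs'', {\em Combinatorica} {\bf 21} (2001), 155--170.

\bibitem{BCT} R. Bourneuf, P. Charbit and S. Thomass\'e, ``A dense neighborhood lemma: applications of partial concept classes to domination and chromatic number'', preprint, 2025.

\bibitem{BFP} M. Buci\'c, J. Fox and H. T. Pham, ``Equivalence between Erd\H os--Hajnal and polynomial R\"odl and Nikiforov conjectures'', arXiv:2403.08303.

\bibitem{CHWX} R. Chen, Q. Hu, D. Wu and B. Xu, ``An improved bounding function for odd-hole-free graphs'', arXiv:2612.39184.

\bibitem{berge} M. Chudnovsky, G. Cornu\'ejols, X. Liu, P. Seymour and K. Vu\v skovi\'c, ``Recognizing Berge graphs'', {\em Combinatorica} {\bf 25} (2005), 143--186.

\bibitem{SPGT} M. Chudnovsky, N. Robertson, P. Seymour and R. Thomas, ``The strong perfect graph theorem'', {\em Annals of Math.} {\bf 164} (2006), 51--229.

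\bibitem{fivehole} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, ``Erd\H os--Hajnal for graphs with no 5-hole'', {\em Proc. London Math. Soc.} {\bf 126} (2023), 997--1014.

\bibitem{holes} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, ``Polynomial bounds for chromatic number. VII. Disjoint holes'', {\em J. Graph Theory} {\bf 104} (2023), 499--515, arXiv:2202.09118.

\bibitem{iocp} Z. Dvo\v r\'ak and J. Pek\'arek, ``Induced odd cycle packing number, independent sets, and chromatic number'', {\em J. Graph Theory} {\bf 103} (2023), 502--516.

\bibitem{EE} M. El-Zahar and P. Erd\H os, ``On the existence of two non-neighboring subgraphs in a graph'', {\em Combinatorica} {\bf 5} (1985), 295--300.

\bibitem{gyarfas} A. Gy\'arf\'as, ``Problems from the world surrounding perfect graphs'', {\em Zastos. Mat.} {\bf 19} (1987), 413--441.

\bibitem{KW} D. J. Kleitman and K. J. Winston, ``On the number of graphs without 4-cycles'', {\em Discrete Math.} {\bf 41} (1982), 167--172.

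\bibitem{nguyen} T. H. Nguyen, ``Polynomial $\chi$-boundedness for excluding $P_5$'', arXiv:2512.24907.

\bibitem{comp} A. Scott and P. Seymour, ``Induced subgraphs of graphs with large chromatic number. VII. Gy\'arf\'as' complementation conjecture'', {\em J. Combin. Theory, Ser. B} {\bf 142} (2020), 43--55.

\bibitem{spencer} J. Spencer, ``Asymptotic lower bounds for Ramsey functions'', {\em Discrete Math.} {\bf 20} (1977), 69--76.

\bibitem{wagon} S. Wagon, ``A bound on the chromatic number of graphs without certain induced subgraphs'', {\em J. Combin. Theory, Ser. B} {\bf 29} (1980), 345--346.

\end{thebibliography}
\end{document}
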